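\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{parskip,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Ab{\mathbb A}\def\Cb{\mathbb C}\def\Db{\mathbb D}\def\Eb{\mathbb E}
\def\Rb{\mathbb R}\def\Tb{\mathbb T}\def\Zb{\mathbb Z}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Ec{\mathcal E}
\def\Hc{\mathcal H}\def\Lc{\mathcal L}\def\Pc{\mathcal P}\def\Sc{\mathcal S}
\def\Abf{\mathbf A}\def\Dbf{\mathbf D}\def\Hbf{\mathbf H}\def\Lbf{\mathbf L}
\def\Nbf{\mathbf N}\def\Sbf{\mathbf S}\def\Tbf{\mathbf T}\def\Ubf{\mathbf U}\def\Vbf{\mathbf V}
\def\xbf{\mathbf x}\def\ybf{\mathbf y}\def\zbf{\mathbf z}\def\vbf{\mathbf v}\def\nbf{\mathbf n}
\def\ii{\mathrm i}\def\dd{\mathrm d}\def\id{\mathrm{id}}\def\pa{\partial}
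\def\la{\langle}\def\ra{\rangle}\def\cL{c_{\mathrm L}}\def\tp{\mathsf T}
\def\Re{\operatorname{Re}}\def\dv{\operatorname{div}}
\def\wt{\widetilde}\def\tphi{\widetilde\varphi}

\title{A Coulomb gas proof of the semigroup theorems and Ward identities\\ of Compactified Imaginary Liouville Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao and Xie proved that Compactified Imaginary Liouville Theory (CILT) represents Segal's semigroup of annuli by bounded operators, that this representation obeys a Feynman--Kac formula and has the Virasoro generators as derivatives, and that the amplitudes satisfy the Ward identities. We give a short proof of these results for the whole range $\beta^2<2$. On polynomials, the operator of an annulus is a convergent Coulomb gas series in which the annulus enters only through a domain of integration and a finite matrix. We differentiate this series directly, without approximating the semigroup. The proof also gives continuous differentiability in operator norm, and it removes the coercivity hypothesis from the Feynman--Kac formula.
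\end{abstract}

\tableofcontents

\section{Introduction}

Compactified Imaginary Liouville Theory (CILT) is the conformal field theory of a field $\phi:\Sigma\to\Tb_R:=\Rb/2\pi R\Zb$ on a Riemannian surface $(\Sigma,g)$, with action
\[S_{\rm L}(\phi)=\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+\ii QK_g\phi+4\pi\mu e^{\ii\beta\phi}\big)\,\dd v_g,\]
where $K_g$ is the scalar curvature. Guillarmou, Kupiainen and Rhodes \cite{CILT} defined it probabilistically and verified Segal's axioms; see also \cite{BCILT}. We fix the parameters once and for all:
\[0<\beta^2<2,\qquad Q=\frac\beta2-\frac2\beta,\qquad\beta R,QR\in\Zb,\qquad\mu\in\Cb,\qquad\cL=1-6Q^2.\]

The local conformal symmetry of a field theory is carried by its annuli \cite{Segal}. For the real Liouville theory this was made precise in \cite{BGKRV,BGKR}, where positivity of the potential plays an important part. Xiao and Xie \cite{XX} obtained the corresponding results for CILT, and to our knowledge theirs is the only proof. (Ward identities for correlation functions on the sphere are studied in \cite{CU}.) We reprove the three main theorems of \cite{XX} by a shorter route. The Neumann boundary theory sketched in \cite[Section 7]{XX} is not discussed.

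Let us state the results, leaving some definitions to Sections \ref{sec:background} and \ref{sec:vir}. Let $\Db$ be the closed unit disk and $\Tb=\pa\Db$. The state space $\Hc$ is the $L^2$ space of fields $\tphi=c+\varphi+\kappa\arg$ on $\Tb$, where $c\in\Tb_R$, $\varphi$ is the mean-zero Gaussian free field (GFF), and $\kappa=kR$ with $k\in\Zb$. Segal's semigroup $\Sc$ consists of the holomorphic embeddings $f:\Db\to\Db^\circ$ with $f(0)=0$. Each $f\in\Sc$ defines an annulus $\Ab_f=\Db\setminus f(\Db^\circ)$, parametrized by $\boldsymbol\zeta_f=(\id_\Tb,f|_\Tb)$. On test functions $F$ it defines the operator
\begin{equation}\label{defT}
\Tbf_fF(\tphi)=|f'(0)|^{\frac{\kappa^2-Q^2}2}\,\Eb\Big[F\big((\phi\circ f+\ii Qu_f)|_\Tb\big)\,e^{-\mu\int_{\Ab_f}|x|^{\beta Q}M_\beta(\phi,\dd x)}\Big],\qquad u_f(z)=\log\Big|\frac{zf'(z)}{f(z)}\Big|.
\end{equation}
Here $\phi=P\tphi+X_\Db$, where $P\tphi=c+P\varphi+\kappa\arg$ is the harmonic extension and $X_\Db$ is the Dirichlet GFF, and $M_\beta$ is the imaginary Gaussian multiplicative chaos (GMC). With $g_\Ab=|dz|^2/|z|^2$, we put
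\[W(f,g_f)=-\log|f'(0)|-\la u_f,\Dbf u_f\ra-12S^0_{\rm L}(\Ab_f,g_f,g_\Ab),\qquad S^0_{\rm L}(\Sigma,g,e^\omega g)=\frac1{96\pi}\int_\Sigma(|d\omega|_g^2+2K_g\omega)\,\dd v_g.\]

We identify a vector field $v(z)\pa_z$ with the function $v(z)=-\sum_nv_nz^{n+1}$, and we set $\Hbf_v=\sum_n(v_n\Lbf_n+\overline{v_n}\wt\Lbf_n)$, where $\Lbf_n,\wt\Lbf_n$ are the Virasoro generators \eqref{defL}. A holomorphic vector field on $\Db$ is \emph{Markovian} if $v(0)=0$ and $\Re(\bar zv(z))<0$ on $\Tb$.

\begin{thm}\label{thm1}\mbox{}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Each $\Tbf_f$ extends to a bounded operator on $\Hc$, and $\Tbf_{f_1}\Tbf_{f_2}=\Tbf_{f_1\circ f_2}$.
\item For every admissible metric $g_f$, the CILT amplitude of $\Ab_f$ satisfies
\[\Tbf_f=\frac{e^{-\frac{\cL}{12}W(f,g_f)}}{\sqrt2\pi}\,\Ac_{\Ab_f,g_f,\boldsymbol\zeta_f}.\]
\item \emph{(\textbf{Feynman--Kac formula})} Let $v$ be any Markovian vector field, with flow $f_t$. The form $\la\Hbf_v\cdot,\cdot\ra$ defines a closed operator that generates a strongly continuous semigroup, and $e^{-t\Hbf_v}=\Tbf_{f_t}$ for $t>0$.
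\end{enumerate}
\end{thm}

In \cite{XX}, part (3) carries the further hypothesis that $\Re v_0$ is large compared with the other coefficients of $v$.

Let $\Hc^1$ be the form domain of the free Hamiltonian and $\Hc^{-1}$ its dual. These are the spaces $\mathcal D(\wt{\mathcal Q}^0)$ and $\mathcal D'(\wt{\mathcal Q}^0)$ of \cite{XX}. For $a>1$, let $\Bc_a$ be the real Banach space of functions that are continuous on $a\Db$, holomorphic inside and zero at $0$, with the supremum norm. The sets $\Sc_a=\Sc\cap\Bc_a$ are open in $\Bc_a$ and exhaust $\Sc$. A family in $\Sc$ is differentiable if it is so in some $\Bc_a$; this covers the families that are differentiable for the Fr\'echet topologies of \cite{XX}.

\begin{thm}\label{thm2}
Each $\Tbf_f$ extends to a bounded operator $\Hc^{-1}\to\Hc^1$. The map $f\mapsto\Tbf_f$ is of class $C^1$ from $\Sc_a$ to $\Lc(\Hc^{-1},\Hc^1)$, and
\[D_v\Tbf_f=-\Tbf_f\Hbf_{v/f'}\quad\text{on }\Hc^1.\]
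In particular, if $f_t$ is a differentiable family with $f_0=f$ and $\pa_t|_{t=0}f_t=v$, then $t^{-1}(\Tbf_{f_t}-\Tbf_f)F\to-\Tbf_f\Hbf_{v/f'}F$ in $\Hc^1$ for all $F\in\Hc^1$.
\end{thm}

\begin{thm}[\textbf{Ward identity}]\label{thm3}
Let $\Sigma$ be a compact Riemann surface with analytic boundary parametrizations $\zeta_j$ and an admissible metric $g$. At distinct interior points $z_j$, fix nonzero tangent vectors $\vbf=(v_j)$, electric charges $\alpha_j\in R^{-1}\Zb$ with $\alpha_j>Q$, and magnetic charges $m_j\in\Zb$. Let $\Ac$ be the amplitude of these data and $\Delta_j=\frac{\alpha_j}2(\frac{\alpha_j}2-Q)+\frac14m_j^2R^2$. Let $\mathrm w$ be a vector field on $\Sigma$ that is holomorphic up to the boundary, and put $W=\mathrm w+\bar{\mathrm w}$ and $\mathrm w_j=\zeta_j^*\mathrm w=-\sum_nw_{jn}z^{n+1}\pa_z$. Then
\begin{align*}
0={}&\sum_{j\ \rm outgoing}\Big(\Hbf^{(j)}_{\mathrm w_j}-\frac{\cL}{12}\Re w_{j0}\Big)\Ac-\sum_{j\ \rm incoming}\Ac\Big(\Hbf^{(j)}_{\mathrm w_j}-\frac{\cL}{12}\Re w_{j0}\Big)\\
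&+\sum_j\Big(\Delta_j\dv_gW(z_j)+W^{(j)}_\vbf\Big)\Ac-\frac{\cL}{96\pi}\Big(\int_\Sigma2K_g\dv_gW\,\dd v_g\Big)\Ac.
\end{align*}
Here $\Hbf^{(j)}$ acts on the tensor factor of the $j$-th circle, and $W_\vbf^{(j)}$ is the derivative as $v_j$ is moved by the flow of $W$. These derivatives exist, and every term extends to a bounded operator.
\end{thm}

The proofs in \cite{XX} proceed by approximation. The Feynman--Kac formula comes from a cutoff potential, the Trotter formula, martingale estimates uniform in the cutoff, and convergence of resolvents. Continuity comes from comparing the GMCs of nearby annuli, and differentiability from discretizing non-autonomous flows. None of these steps is needed here. Since equal charges repel, the expansion of \eqref{defT} in $\mu$ converges absolutely for polynomial $F$, and it takes the form
\begin{equation}\label{series}
\Tbf_fF=\sum_{s\ge0}\frac{(-\mu)^s}{s!}\int_{\Ab_f^s}\Vbf(x_1,\dots,x_s)\,\Tbf^0_fF\,\dd x_1\cdots\dd x_s.
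\end{equation}
The operators $\Vbf$ do not depend on $f$, and the free operator $\Tbf_f^0$ acts by finite matrices. We use this in three ways.
\begin{itemize}
\item Splitting the domain of integration gives the semigroup law. Moving its boundary gives the derivative.
\item The potential raises the electric charge by $\beta$. The Feynman--Kac formula for dilations therefore reduces, by induction on the charge, to uniqueness for the equation $y'=-\lambda y$.
\item Dilations are then compact and smoothing, and every $\Tbf_f$ factors through them. This turns statements about polynomials into statements in operator norm.
\end{itemize}
The one new estimate required is a form bound for the potential (Lemma \ref{lem:V}). We obtain it by smearing two charges over circles, which replaces the Green's function estimates and the Cotlar--Stein lemma of \cite[Appendix A]{XX}.

Several ideas are borrowed. Expansions in screening charges go back to Dotsenko and Fateev \cite{DF}, and they are used for CILT in \cite{CILT} and in some estimates of \cite{XX}. Smearing is Onsager's device \cite{Onsager}; see \cite{JSW} for its use with imaginary chaos. The reduction of the form bound to a two-point function is from \cite{XX}, where it is attributed to joint work with Guillarmou and Rhodes. The positivity argument that removes the coercivity hypothesis is that of Fewster and Eveson \cite{FE}, and Henriques and Tener \cite{HT} integrate the corresponding full cone of vector fields in unitary theories. Proposition \ref{prop:amp} and the welding argument of Section \ref{sec:ward} follow the plan of \cite{BGKR,XX}. No result of \cite{XX,BGKR,BGKRV} is assumed.

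\subsection*{Organization of the paper}
Section \ref{sec:background} lists what we take from the construction of CILT. Section \ref{sec:quant} proves \eqref{series} and parts (1) and (2) of Theorem \ref{thm1}. Section \ref{sec:vir} differentiates the series and treats dilations. Section \ref{sec:diff} deduces Theorem \ref{thm2} and then Theorem \ref{thm1}(3). Section \ref{sec:ward} proves Theorem \ref{thm3}.

\section{Background and notations}\label{sec:background}

A function is holomorphic on a closed set if it is holomorphic near that set. On $\Tb$ we write $\la u,u'\ra=\frac1{2\pi}\int u\overline{u'}\,\dd\theta$ and $\Dbf e^{\ii n\theta}=|n|e^{\ii n\theta}$.

\textbf{The state space.} Write $\varphi=\sum_{n\ne0}\varphi_ne^{\ii n\theta}$, where $\varphi_n=\overline{\varphi_{-n}}=(x_n+\ii y_n)/(2\sqrt n)$ for $n>0$ and the $x_n,y_n$ are independent standard Gaussians. Their law $\dd\varphi$ has formal density $e^{-\la\varphi,\Dbf\varphi\ra}$. The measure $\dd\tphi$ defining $\Hc$ is the product of $\dd c$, $\dd\varphi$ and the counting measure in $k$.

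Our space $\Ec$ of test functions is spanned by the functions
\[\mathbf 1_{k=k_0}\,e^{\ii\alpha c}\,e^{\la\varphi,h_0\ra}\,p(\la\varphi,h_1\ra,\dots,\la\varphi,h_m\ra),\qquad\alpha\in R^{-1}\Zb,\quad h_j\in C^\infty(\Tb),\quad p\text{ a polynomial}.\]
It contains the test space of \cite{XX}, where $h_0=0$. We call $\alpha$ the \emph{charge}, and we decompose $\Hc=\bigoplus_\alpha\Hc_\alpha$ accordingly. The monomial $\mathbf 1_{k=k_0}e^{\ii\alpha c}\varphi_{n_1}\cdots\varphi_{n_m}$ has \emph{level} $\sum|n_j|$. Those with $|k_0|$, $|\alpha|$ and level at most $N$ span a finite-dimensional space $\Pc_N$. The space of polynomials $\Pc=\bigcup_N\Pc_N$ is dense in $\Hc$.

\textbf{Imaginary GMC.} The field $X_\Db$ has covariance $\Gamma(x,y)=\Gamma_x(y)=\log\big|\frac{1-x\bar y}{x-y}\big|\ge0$. One defines $M_\beta(\phi,\dd v_g)=\lim_{\varepsilon\to0}\varepsilon^{-\beta^2/2}e^{\ii\beta\phi_\varepsilon}\dd v_g$, where $\phi_\varepsilon$ is the average over circles of $g$-radius $\varepsilon$. For $g=e^{2\sigma}|dz|^2$ this gives
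\begin{equation}\label{GMCcov}
M_\beta(\phi,\dd v_g)=e^{-\beta Q\sigma}M_\beta(\phi,\dd x).
\end{equation}
For bounded $b$, the limit $M(b)=\int_\Db b\,M_\beta(X_\Db,\dd x)$ exists in $L^2$, and $\Eb e^{|M(b)|}$ is bounded in terms of $\|b\|_\infty$; see \cite{LRV} and \cite[Proposition 5.3]{CILT}.

Let $Z$ be a real variable in the Gaussian space of $X_\Db$ such that $h_Z=\Eb[ZX_\Db]$ is continuous on $\Db$. Let $\Psi$ be an exponential polynomial in finitely many such variables and finitely many $M(b)$. Both sides of the Cameron--Martin formula for $\Eb[e^{\lambda Z}\Psi]$ are entire in $\lambda$, so
\begin{equation}\label{shift}
\Eb[e^{\ii Z}\Psi(X_\Db)]=e^{-\frac12\Eb Z^2}\,\Eb[\Psi(X_\Db+\ii h_Z)].
\end{equation}
The shift multiplies each $b$ by $e^{-\beta h_Z}$. For polynomial $\Psi$, formula \eqref{shift} holds for any Gaussian field. Applying it to the regularization of one factor of $M(b)^s$ at a time gives the usual moment formula: for $\Psi$ a polynomial in variables $Z$ as above,
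\begin{equation}\label{moments}
\Eb\big[\Psi(X_\Db)e^{-\mu M(b)}\big]=\sum_{s\ge0}\frac{(-\mu)^s}{s!}\int_{\Db^s}\Omega(\xbf)\prod_jb(x_j)\,\Eb\big[\Psi(X_\Db+\ii\beta\Gamma_\xbf)\big]\,\dd\xbf,
\end{equation}
where $\Gamma_\xbf=\sum_j\Gamma_{x_j}$ and $\Omega(\xbf)=\prod_j(1-|x_j|^2)^{-\beta^2/2}\prod_{i<j}e^{-\beta^2\Gamma(x_i,x_j)}$. The regularization is removed by dominated convergence, because $\Gamma\ge0$ and $\beta^2<2$.

\textbf{Amplitudes.} A conformal metric $g$ is \emph{admissible} if $\zeta_j^*g=g_\Ab$ near $\Tb$ for each boundary parametrization $\zeta_j$. The amplitudes of CILT have the following properties \cite[Section 8]{CILT}, \cite[Section 7]{BCILT}.
\begin{enumerate}[label=(A\arabic*)]
\item They are Hilbert--Schmidt operators from the tensor product of the incoming copies of $\Hc$ to that of the outgoing copies. They are invariant under diffeomorphisms.
\item If $\omega$ vanishes near $\pa\Sigma$, replacing $g$ by $e^\omega g$ multiplies $\Ac$ by $\exp\big(\cL S^0_{\rm L}(\Sigma,g,e^\omega g)-\sum_j\Delta_j\omega(z_j)\big)$.
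\item Gluing outgoing circles of one surface to incoming circles of another composes the amplitudes, up to a constant that depends only on the topology.
\end{enumerate}
We need the definition only for an annulus $A$ with outgoing circle $\zeta_1$ and incoming circle $\zeta_2$. Let $P_A$, $\Dbf_A$, $X_A$ and $\Delta_{A,g}$ be its Poisson operator, Dirichlet-to-Neumann operator, Dirichlet GFF and Dirichlet Laplacian. The operator $\Dbf_A-\Dbf$ on pairs of functions on $\Tb$ is smoothing. Cut $A$ along a simple arc $d$ from $\zeta_2(1)$ to $\zeta_1(1)$ that is orthogonal to $\pa A$. Let $\nu$ be a harmonic $1$-form with $\zeta_j^*\nu=\kappa\,\dd\theta$, having a primitive $I$ on $A\setminus d$ with values in $2\pi R\Zb$ at the ends of $d$. The kernel of the amplitude vanishes unless the two fields have the same winding number $k$, and then it equals
\begin{equation}\label{defA}
(\det\Delta_{A,g})^{-\frac12}\sum_{j\in\Zb}e^{-E(\psi)}\,\Eb\Big[e^{-\frac{\ii Q}{4\pi}\int_A^{\rm reg}K_g\phi\,\dd v_g-\mu\int_AM_\beta(\phi,\dd v_g)}\Big].
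\end{equation}
Here $\psi=(\psi_1,\psi_2)=(c_1+2\pi Rj+\varphi_1,c_2+\varphi_2)$, $\phi=I+P_A\psi+X_A$, and, with $\nbf$ the outward normal,
\[E(\psi)=\frac1{4\pi}\int_A|\nu|_g^2\,\dd v_g+\la\psi,\nu(\nbf)\ra+\frac12\la\psi,(\Dbf_A-\Dbf)\psi\ra,\qquad\int_A^{\rm reg}K_g\phi\,\dd v_g=\int_{A\setminus d}K_g\phi\,\dd v_g+2[I]\int_dk_g\,\dd\ell_g.\]
The jump $[I]$ and the geodesic curvature $k_g$ are measured along the same normal to $d$; for the left normal, $[I]=-2\pi\kappa$. Their product does not depend on the normal, so \eqref{defA} does not involve the orientation of $A$. Thus \emph{the mirror image of an annulus has the transposed kernel}.

Finally, we use two standard facts about the real free field.
\begin{enumerate}[label=(F\arabic*)]
\item (Free field gluing \cite[Section 5]{GKRV}.) Let $f\in\Sc$, and let $g$ be a conformal metric on $\Db$ that is admissible on $\Ab_f$ and on $f(\Db)$. Then $\psi_2=(P\psi_1+X_\Db)\circ f|_\Tb$ has the following density with respect to $\dd c_2\,\dd\varphi_2$, $c_2\in\Rb$:
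\[\frac1{\sqrt2\pi}\Big(\frac{\det\Delta_{\Db,g}}{\det\Delta_{f(\Db),g}\,\det\Delta_{\Ab_f,g}}\Big)^{\frac12}e^{-\frac12\la\psi,(\Dbf_{\Ab_f}-\Dbf)\psi\ra}.\]
\item (Polyakov--Alvarez formula \cite{OPS}.) Put $\|\sigma\|_\nabla^2=\frac1{2\pi}\int_\Db|\nabla\sigma|^2\dd x$. Among metrics $g=e^{2\sigma}|dz|^2$ on $\Db$ with $\sigma=-\log|z|$ near $\Tb$, the quantity $\log\det\Delta_{\Db,g}+\frac16\|\sigma\|_\nabla^2$ is constant.
\end{enumerate}

\section{Quantization of Segal's semigroup}\label{sec:quant}

\begin{prop}\label{prop:amp}
The identity of Theorem \ref{thm1}(2) holds on $\Ec$. Hence $\Tbf_f$ is bounded, by \emph{(A1)}.
\end{prop}
\begin{proof}
Write $A=\Ab_f$, $u=u_f$ and $W=W(f,g_f)$. By admissibility, $g_f=e^{-2\chi}g_\Ab$ for some $\chi\in C_c^\infty(\Db^\circ)$ with $\chi\circ f=u$ near $\Db$. Thus $\chi$ is harmonic near $f(\Db)$, $\chi(0)=0$, and $K_{g_f}\dd v_{g_f}=2\nabla^2\chi\,\dd x$. Green's formula gives $12S^0_{\rm L}(A,g_f,g_\Ab)=-\|\chi\|_\nabla^2-\la u,\Dbf u\ra$, that is,
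\begin{equation}\label{W}
W=\|\chi\|_\nabla^2-\log|f'(0)|.
\end{equation}

\emph{Determinants.} Let $\lambda$ be a smooth radial function that equals $-\log|z|$ outside a small disk in $f(\Db^\circ)$. The radial measure $m=-\frac1{2\pi}\nabla^2\lambda\,\dd x$ has mass $1$. Extend $g_f$ to $\Db$ by $g=e^{2\sigma}|dz|^2$ with $\sigma=\lambda-\chi$. Then $f^*g=e^{2\sigma'}|dz|^2$ with $\sigma'=\lambda\circ f+\log|f/z|$. Integration by parts and the mean value property give
\[\|\sigma\|_\nabla^2=\int\lambda\,\dd m+\|\chi\|_\nabla^2,\qquad\|\sigma'\|_\nabla^2=\int\sigma'\circ f^{-1}\,\dd m=\int\lambda\,\dd m+\log|f'(0)|.\]
By (F2), $\det\Delta_{\Db,g}/\det\Delta_{f(\Db),g}=e^{-W/6}$.

\emph{Winding.} Write $\log(f(z)/z)=p+\ii q$ on $\Db$, let $\xi=(0,\kappa q|_\Tb)$, and take $\nu=\kappa\,d\arg-dP_A\xi$. We have $\kappa\,d\arg(\nbf)=-\Dbf\xi$ and
\[\frac1{2\pi}\int_A|d\arg|^2\,\dd x=\frac1{2\pi}\int_A\big|\nabla\log|x|\big|^2\dd x=-\la p,1+\Dbf p\ra=-\log|f'(0)|-\la q,\Dbf q\ra.\]
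Therefore $\nu(\nbf)=-(\Dbf_A+\Dbf)\xi$ and $\frac1{2\pi}\int_A|\nu|^2=-\kappa^2\log|f'(0)|+\la\xi,(\Dbf_A+\Dbf)\xi\ra$, whence
\[e^{-E(\psi)}=|f'(0)|^{\kappa^2/2}\,e^{-\frac12\la\psi-\xi,(\Dbf_A-\Dbf)(\psi-\xi)\ra}\,e^{2\la\psi,\Dbf\xi\ra-\la\xi,\Dbf\xi\ra}.\]
The last factor is the Cameron--Martin density for translating $\psi_2$ by $\kappa q$. The summand of \eqref{defA} is unchanged if $2\pi R$ is added to both $c_1$ and $c_2$. So the sum over $j$ and the integral over $c_2\in\Tb_R$ combine into an integral over $c_2\in\Rb$. Now (F1) and the domain Markov property give, with $\phi=P\tphi+X_\Db$,
\begin{equation}\label{AF}
\frac{e^{-W/12}}{\sqrt2\pi}\Ac_{A,g_f,\boldsymbol\zeta_f}F(\tphi)=|f'(0)|^{\kappa^2/2}\,\Eb\Big[F(\phi\circ f|_\Tb)\,e^{-\frac{\ii Q}{4\pi}\int_A^{\rm reg}K_g\phi\,\dd v_g-\mu\int_AM_\beta(\phi,\dd v_g)}\Big].
\end{equation}

\emph{Curvature.} The harmonic function $c+P\varphi$ is orthogonal to $\nabla^2\chi$. To treat $\kappa\arg$, let $\tilde u=\arg(zf'/f)$ with $\tilde u(0)=0$, so that $\Dbf u=\pa_\theta\tilde u$, and let $n$ be the left normal to $d$. In Green's formula for $\int_{A\setminus d}\arg\cdot\nabla^2\chi$, the curve $f(\Tb)$ contributes
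\[-\int_0^{2\pi}\big((\theta+q)\Dbf u-u\Dbf q\big)\dd\theta=-\int_0^{2\pi}\theta\,\pa_\theta\tilde u\,\dd\theta=-2\pi\tilde u(1),\]
and the cut contributes $2\pi\int_d\pa_n\chi\,\dd\ell$. In the coordinate $\log z$, the arc $d$ turns from the direction $\tilde u(1)$ to the direction $0$. Hence $\int_dk_g\dd\ell_g\equiv\int_d\pa_n\chi\,\dd\ell-\tilde u(1)$ modulo $2\pi$. The regularized integral of $K_g\,\kappa\arg$ therefore lies in $8\pi^2R\Zb$, and it drops out of \eqref{AF} because $QR\in\Zb$.

The curvature factor is thus $e^{\ii QZ}$, where $Z=-\frac1{2\pi}\int X_\Db\nabla^2\chi\,\dd x$ has $h_Z=\chi$ and variance $\|\chi\|_\nabla^2$. Remove it by \eqref{shift}. By \eqref{GMCcov}, the shift by $\ii Q\chi$ turns $M_\beta(\phi,\dd v_g)$ into $|x|^{\beta Q}M_\beta(\phi,\dd x)$. By \eqref{W}, the right side of \eqref{AF} becomes $e^{-Q^2W/2}\Tbf_fF$.
\end{proof}

Next we describe the free operator $\Tbf_f^0$, which is $\Tbf_f$ at $\mu=0$. A polynomial $F\in\Pc$ depends on $k$ and on finitely many Taylor coefficients of $c+P\varphi$ at $0$. It can therefore be translated by any complex harmonic germ $h=h_0+\sum_{n>0}(h_nz^n+h_{-n}\bar z^n)$. With $\pa_0=\pa_c$ and $\pa_n=\pa_{\varphi_n}$, the translation is $\tau_h=\exp(\sum_nh_n\pa_n)$.

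The harmonic extension of $X_\Db\circ f|_\Tb$ has covariance
\[C_f(z,z')=\Gamma(f(z),f(z'))-\Gamma(z,z'),\qquad C_f(z,z)=\log\frac{1-|f(z)|^2}{(1-|z|^2)|f'(z)|}.\]
Denote its Taylor coefficients, indexed as those of $h$, by $C_f^{jl}$. Then for $F\in\Pc$,
\begin{equation}\label{T0}
\Tbf_f^0F(\tphi)=|f'(0)|^{\frac{\kappa^2-Q^2}2}\Big(e^{\frac12\sum_{j,l}C_f^{jl}\pa_j\pa_l}F\Big)(P\tphi\circ f+\ii Qu_f).
\end{equation}
This formula makes sense for any holomorphic germ with $f(0)=0\ne f'(0)$. It preserves each $\Pc_N$, where it depends smoothly on finitely many Taylor coefficients of $f$. The identities $u_{f\circ g}=u_f\circ g+u_g$ and $C_{f\circ g}=C_f\circ(g\times g)+C_g$ give the first of the relations
\begin{equation}\label{T0rel}
\Tbf^0_{f\circ g}=\Tbf^0_f\Tbf^0_g,\qquad\Tbf_f^0\,\tau_{h\circ f}=\tau_h\Tbf_f^0,
\end{equation}
and the second is immediate.

For tuples $\xbf,\ybf$ of points of $\Db^\circ\setminus\{0\}$, define operators $\Pc\to\Hc$ by
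\[\Vbf(\xbf)F=\Omega(\xbf)\prod_j\Big(|x_j|^{\beta Q}e^{\ii\beta P\tphi(x_j)}\Big)\,\tau_{\ii\beta\Gamma_\xbf}F,\qquad\Ubf_f(\ybf)=\sum_{s\ge0}\frac{(-\mu)^s}{s!}\int_{\Ab_f^s}\Vbf(\xbf,\ybf)\,\dd\xbf.\]
We write $\Ubf_f$ when $\ybf$ is empty. The vector $\Vbf(\xbf)F$ lies in $\Ec$ and depends continuously on $\xbf$ in $\Hc$. On $\Pc_N$, the matrices $\tau_{\ii\beta\Gamma_x}$ are uniformly bounded for $\delta\le|x|<1$. Since $\Gamma\ge0$, it follows that
\begin{equation}\label{Vbound}
\|\Vbf(x_1,\dots,x_s)F\|\le C_{N,\delta}^{\,s}\,\|F\|\prod_j(1-|x_j|)^{-\beta^2/2},\qquad F\in\Pc_N,\quad\delta\le|x_j|<1.
\end{equation}
The right side is integrable. So the series $\Ubf_f(\ybf)$ converges absolutely in $\Lc(\Pc_N,\Hc)$, and it is continuous in $f\in\Sc_a$ and in $\ybf$.

\begin{prop}[\textbf{Coulomb gas formula}]\label{prop:CG}
For $f\in\Sc$ and a tuple $\zbf$ of distinct points of $\Db^\circ\setminus\{0\}$,
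\[\Tbf_f\Vbf(\zbf)=\prod_j|f'(z_j)|^2\;\Ubf_f(f(\zbf))\,\Tbf_f^0\qquad\text{on }\Pc.\]
The empty tuple gives $\Tbf_f=\Ubf_f\Tbf_f^0$, which is \eqref{series}.
\end{prop}
\begin{proof}
Let $\ybf=f(\zbf)$, and insert $\Vbf(\zbf)F$ into \eqref{defT}. Its exponential factors become
\[e^{\ii\beta Z}\prod_j|y_j/f'(z_j)|^{\beta Q}e^{\ii\beta P\tphi(y_j)},\qquad Z=\sum_jP(X_\Db\circ f|_\Tb)(z_j).\]
We have $h_Z=\Gamma_\ybf$ on $\Ab_f$ and $\Eb Z^2=\sum_{i,j}C_f(z_i,z_j)$. Removing $e^{\ii\beta Z}$ by \eqref{shift} has three effects.
\begin{itemize}
\item The factor $\Omega(\zbf)$ becomes $\Omega(\zbf)e^{-\frac{\beta^2}2\Eb Z^2}=\Omega(\ybf)\prod_j|f'(z_j)|^{\beta^2/2}$. The total power of $|f'(z_j)|$ is then $\frac{\beta^2}2-\beta Q=2$.
\item The GMC acquires the weight $e^{-\beta^2\Gamma_\ybf}$.
\item The argument of $\tau_{\ii\beta\Gamma_\zbf}F$ is translated by $\ii\beta\sum_jC_f(z_j,\cdot)$. This turns it into $\tau_{\ii\beta\Gamma_\ybf\circ f}F$.
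\end{itemize}
Now expand by \eqref{moments}. The points $\xbf\in\Ab_f^s$ add a translation by $\ii\beta\Gamma_\xbf\circ f$, and the scalar factors combine into those of $\prod_j|f'(z_j)|^2\,\Vbf(\xbf,\ybf)$. What remains is $\Tbf_f^0\tau_{\ii\beta(\Gamma_\xbf+\Gamma_\ybf)\circ f}F$, which equals $\tau_{\ii\beta(\Gamma_\xbf+\Gamma_\ybf)}\Tbf_f^0F$ by \eqref{T0rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1),(2)]
Only the semigroup law is left. Let $F\in\Pc$. Apply the bounded operator $\Tbf_{f_1}$ to the series for $\Tbf_{f_2}F$, use Proposition \ref{prop:CG}, and substitute $\ybf=f_1(\zbf)$:
\[\Tbf_{f_1}\Tbf_{f_2}F=\sum_{s,s'}\frac{(-\mu)^{s+s'}}{s!\,s'!}\int_{\Ab_{f_1}^s\times f_1(\Ab_{f_2})^{s'}}\Vbf(\xbf,\ybf)\,\Tbf^0_{f_1\circ f_2}F\,\dd\xbf\,\dd\ybf.\]
This is the series for $\Tbf_{f_1\circ f_2}F$, because $\Vbf$ is symmetric and $\Ab_{f_1\circ f_2}=\Ab_{f_1}\cup f_1(\Ab_{f_2})$.
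\end{proof}

From now on, $\Tbf_r$ denotes the operator of the dilation $z\mapsto rz$, for $0<r<1$.

\section{Virasoro generators and the Feynman--Kac formula}\label{sec:vir}

The Heisenberg operators on $\Pc$ are, for $n\neq0$,
\[\Abf_0=\tfrac\ii2\pa_0-\tfrac{Q+\kappa}2,\quad\wt\Abf_0=\tfrac\ii2\pa_0-\tfrac{Q-\kappa}2,\quad\Abf_n=\tfrac\ii2(\pa_n+2n\varphi_{-n}\mathbf 1_{n<0}),\quad\wt\Abf_n=\tfrac\ii2(\pa_{-n}+2n\varphi_n\mathbf 1_{n<0}).\]
Each family satisfies $\Abf_n^*=\Abf_{-n}$ and $[\Abf_n,\Abf_m]=\frac n2\mathbf 1_{n+m=0}$. Put $\Sbf_n=\sum_m{:}\Abf_{n-m}\Abf_m{:}$, where the factor with the larger index acts first, and $\Lbf_n^0=(n+1)Q\Abf_n+\Sbf_n$. Define $\wt\Sbf_n$ and $\wt\Lbf_n^0$ in the same way.

For a bounded function $\varrho$, the potential $V_\varrho=\int_0^{2\pi}\varrho(\theta)\,{:}e^{\ii\beta\tphi(\theta)}{:}\,\dd\theta$ is a form on $\Pc$, defined as the limit of its Wick-ordered regularizations. By \eqref{shift}, arc averages and Fourier cutoffs both give
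\begin{equation}\label{defV}
\la V_\varrho F,G\ra=\int_0^{2\pi}\varrho(\theta)\int e^{\ii\beta(c+\kappa\theta)}\,(F\overline G)\big(\tphi-\ii\beta\log|1-e^{-\ii\theta}\,\cdot\,|\big)\,\dd\tphi\,\dd\theta.
\end{equation}
The Virasoro generators are
\begin{equation}\label{defL}
\Lbf_n=\Lbf_n^0+\tfrac\mu2V_{e^{\ii n\theta}},\qquad\wt\Lbf_n=\wt\Lbf_n^0+\tfrac\mu2V_{e^{-\ii n\theta}}.
\end{equation}
For $v$ holomorphic on $\Tb$ we thus have $\Hbf_v=\Hbf_v^0+\mu V_{\varrho_v}$, where $\varrho_v=-\Re(\bar zv)|_\Tb$. The choice $v=-z$ gives the Hamiltonian $\Hbf=\Hbf^0+\mu V_1$, with
\[\Hbf^0=\tfrac12(-\pa_c^2+\kappa^2-Q^2)+\Nbf,\qquad\Nbf=2\sum_{n>0}(\Abf_n^*\Abf_n+\wt\Abf_n^*\wt\Abf_n).\]
The Ornstein--Uhlenbeck operator $\Nbf$ multiplies a Hermite polynomial by its level. So $\Pc$ is spanned by eigenvectors of $\Hbf^0$, and $\Hbf^0+Q^2$ is positive with compact inverse. The spaces $\Hc^{\pm1}$ are the completions of $\Pc$ for the norms $\|F\|_{\pm1}=\|(\Hbf^0+Q^2)^{\pm1/2}F\|$. The inclusion $\Hc^1\subset\Hc$ is compact. Starting from the test space of \cite{XX} gives the same spaces and forms, as one sees by truncating the Fourier series of the $h_j$.

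Let $B^\tp$ denote the transpose of $B$ for the bilinear pairing $\int FG\,\dd\tphi$. We have $\Abf_n^\tp=-\wt\Abf_{-n}-Q\mathbf 1_{n=0}$ and $V_\varrho^\tp=V_\varrho$. Hence $\Lbf_n^\tp=\wt\Lbf_{-n}$, that is,
\begin{equation}\label{transpose}
\Hbf_v^\tp=\Hbf_{v^*},\qquad\text{where }v^*_n=\overline{v_{-n}}.
\end{equation}

\subsection{The free case}

\begin{lem}\label{lem:free}
For $f\in\Sc_a$ and $v\in\Bc_a$, we have $\pa_t|_{t=0}\Tbf^0_{f+tv}=-\Tbf_f^0\Hbf^0_{v/f'}$ on $\Pc$. In particular, $\Tbf^0_{e^{-t}}=e^{-t\Hbf^0}$.
\end{lem}
\begin{proof}
With $w=v/f'$, we have $f+tv=f\circ g$ for a germ $g=\id+tw+O(t^2)$. By \eqref{T0rel} it suffices to expand $\Tbf_g^0$ to first order. The coefficients of $tw_n$ in the ingredients of \eqref{T0} are
\begin{align*}
\log|g'(0)|&:\quad-\tfrac12\mathbf 1_{n=0},\\
P\tphi\circ g+\ii Qu_g&:\quad\tfrac\ii2(\kappa-nQ)z^n-\sum_{m>0}m\varphi_mz^{m+n},\\
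C_g(z,y)&:\quad\tfrac12\sum_{j=0}^nz^jy^{n-j}+\tfrac12\sum_{m>0}(z^{m+n}\bar y^m+\bar z^my^{m+n}).
\end{align*}
The coefficient of $tw_n$ in $\Tbf_g^0$ is therefore
\[-\tfrac{\kappa^2-Q^2}4\mathbf 1_{n=0}+\tfrac\ii2(\kappa-nQ)\pa_n+\tfrac14\sum_{j=0}^n\pa_j\pa_{n-j}+\sum_{m>0}\big(\tfrac12\pa_{-m}-m\varphi_m\big)\pa_{m+n}=-\Lbf_n^0.\]
The coefficient of $t\overline{w_n}$ is obtained by changing the signs of $\kappa$ and of all mode indices. It is $-\wt\Lbf_n^0$.
\end{proof}

\begin{lem}\label{lem:freebounds}
The operators $\Lbf_n^0,\wt\Lbf_n^0:\Hc^1\to\Hc^{-1}$ have norm at most $C(1+|n|)$. For every Markovian $v$ there are $\varepsilon,C>0$ such that $\Re\la\Hbf_v^0F,F\ra\ge\varepsilon\|F\|_1^2-C\|F\|^2$.
\end{lem}
\begin{proof}
Let $F,G\in\Pc$. For $n\ge0$,
\[\la\Lbf_n^0F,G\ra=(n+1)Q\la\Abf_nF,G\ra+\sum_{j=0}^n\la\Abf_{n-j}F,\Abf_{-j}G\ra+2\sum_{m>0}\la\Abf_{n+m}F,\Abf_mG\ra.\]
As in \cite{XX}, the norm bound follows from Cauchy--Schwarz, since $\sum_{j\ge0}\|\Abf_jF\|^2\le C\|F\|_1^2$ and $\|\Abf_{-j}G\|^2=\|\Abf_jG\|^2+\frac j2\|G\|^2$. The same applies to $\wt\Lbf_n^0$, and transposition covers $n<0$.

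Let $v$ be Markovian. Then $\varrho_v>0$, so $\varrho_v=\gamma^2$ for a smooth real function $\gamma=\sum_j\gamma_je^{\ii j\theta}$. Since $\Sbf_n^*=\Sbf_{-n}$,
\[\Re\sum_{n\ge0}v_n\la\Sbf_nF,F\ra=\sum_{m\in\Zb}b_m,\qquad b_m=\sum_{j,l}\gamma_{l+m}\gamma_{j-m}\la{:}\Abf_l\Abf_j{:}F,F\ra,\]
where only finitely many pairs $(j,l)$ contribute. We have $b_{-m}=b_m$. Undoing the normal ordering gives
\[b_m=\Big\|\sum_j\gamma_{j-m}\Abf_jF\Big\|^2-\frac12\sum_{l>0}l\,|\gamma_{l+m}|^2\,\|F\|^2.\]
As $\sum_{m\ge0}\sum_{l>0}l|\gamma_{l+m}|^2<\infty$, we get $\sum_mb_m\ge-C\|F\|^2$. The same holds for the $\wt\Sbf_n$. Adding the terms linear in $\Abf_n,\wt\Abf_n$ yields $\Re\la\Hbf_v^0F,F\ra\ge-C\|F\|_1\|F\|$. To conclude, apply this to $v+2\varepsilon z$, which is Markovian for small $\varepsilon$, and use $\Hbf^0_v=\Hbf^0_{v+2\varepsilon z}+2\varepsilon\Hbf^0$.
\end{proof}

\subsection{The Liouville case}

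\begin{lem}\label{lem:V}
For $F,G\in\Pc$ and $\lambda\ge1$,
\[|\la V_\varrho F,G\ra|\le C_\beta\,\lambda^{\frac{\beta^2}2-1}\,\|\varrho\|_\infty\,\|(\Nbf+\lambda)^{1/2}F\|\,\|(\Nbf+\lambda)^{1/2}G\|.\]
\end{lem}
\begin{proof}
By Cauchy--Schwarz we may fix $(c,k)$, absorb $e^{\ii\beta(c+\kappa\theta)}$ into $\varrho$, and work in $L^2(\dd\varphi)$. Assume $\|\varrho\|_\infty=1$. Since $(\Nbf+\lambda)^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t(\Nbf+\lambda)}\dd t$ and $\beta^2<2$, it is enough to prove
\begin{equation}\label{PVP}
|\la V_\varrho e^{-s\Nbf}F,e^{-t\Nbf}G\ra|\le C\,(s\wedge1)^{-\beta^2/4}(t\wedge1)^{-\beta^2/4}\,\|F\|\,\|G\|.
\end{equation}
By symmetry and contractivity we may assume $0<t\le s\le1$.

Let $X$ be the whole-plane GFF modulo constants, with covariance $-\log|x-y|$. Let $\varphi^t$ be the mean-zero part of $\theta\mapsto X(e^{-t+\ii\theta})$. Then $(\varphi^t)_{t\in\Rb}$ is the stationary reversible Markov process with semigroup $e^{-t\Nbf}$. Let $B$ be the bounded function obtained by cutting off $V_\varrho$ at a large frequency. The past and the future are independent given $\varphi^0$, so
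\[\|e^{-t\Nbf}Be^{-s\Nbf}F\|^2=\Eb\big[B(\varphi^t)\overline{B(\varphi^{-t})}\,\Psi(X)\big],\qquad\Psi(X)=F(\varphi^{t+s})\overline F(\varphi^{-t-s}).\]
Note that $\Eb|\Psi|\le\|F\|^2$. Put $x=e^{-t+\ii\theta}$, $y=e^{t+\ii\theta'}$ and $\ell=\log|\cdot-y|-\log|\cdot-x|$. By \eqref{shift}, as the cutoff is removed the expectation tends to
\begin{equation}\label{twopoint}
\iint\varrho(\theta)\overline{\varrho(\theta')}\,|1-x/y|^{-\beta^2}\,\Eb[\Psi(X+\ii\beta\ell)]\,\dd\theta\,\dd\theta'.
\end{equation}

We now smear the two charges. Let $\varepsilon=\frac15\min(s,|x-y|)$. The disks of radius $\varepsilon$ about $x$ and $y$ are disjoint, and they avoid the two circles on which $\Psi$ depends. The difference of circle averages $Z=X_\varepsilon(x)-X_\varepsilon(y)$ has variance $2\log(|x-y|/\varepsilon)$, and $h_Z=\ell$ outside the disks. Reading \eqref{shift} backwards gives
\[|\Eb[\Psi(X+\ii\beta\ell)]|=(|x-y|/\varepsilon)^{\beta^2}\,|\Eb[e^{\ii\beta Z}\Psi(X)]|\le(|x-y|/\varepsilon)^{\beta^2}\|F\|^2.\]
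So the integrand of \eqref{twopoint} is at most $C(s^{-\beta^2}+|x-y|^{-\beta^2})\|F\|^2$ in modulus. Finally,
\[|x-y|^2=(e^t-e^{-t})^2+|e^{\ii\theta}-e^{\ii\theta'}|^2\ge t\,|e^{\ii\theta}-e^{\ii\theta'}|,\]
and $|e^{\ii\theta}-e^{\ii\theta'}|^{-\beta^2/2}$ is integrable. Thus \eqref{twopoint} is at most $C(s^{-\beta^2}+t^{-\beta^2/2})\|F\|^2\le2C(st)^{-\beta^2/2}\|F\|^2$. This proves \eqref{PVP}.
\end{proof}

The last two lemmas give
\begin{equation}\label{Hbound}
\|\Hbf_v\|_{\Hc^1\to\Hc^{-1}}\le C\sum_n(1+|n|)|v_n|.
\end{equation}
Taking $\lambda$ large, they also give $\Re\la\Hbf_vF,F\ra\ge\varepsilon\|F\|_1^2-C\|F\|^2$ for Markovian $v$. In that case the form is closed and sectorial. So the restriction of $\Hbf_v$ to $\{F\in\Hc^1:\Hbf_vF\in\Hc\}$ is closed and generates a strongly continuous analytic semigroup \cite[Theorems VI.2.1 and IX.1.24]{Kato}. For $t>0$, $e^{-t\Hbf_v}$ maps $\Hc$ into this domain, hence into $\Hc^1$, smoothly in $t$. The same is true of the adjoint. It follows by duality that $e^{-t\Hbf_v}\in\Lc(\Hc^{-1},\Hc^1)$, and that $\pa_te^{-t\Hbf_v}F=-e^{-t\Hbf_v}\Hbf_vF$ for $F\in\Hc^1$.

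We can now differentiate the Coulomb gas series.

\begin{lem}\label{lem:var}
Let $f\in\Sc_a$, $v\in\Bc_a$, $w=v/f'$ and $F\in\Pc$. Put $F_r=\int_0^{2\pi}\varrho_w(\theta)\Vbf(re^{\ii\theta})F\,\dd\theta\in\Hc$. Then $F_r\to V_{\varrho_w}F$ in $\Hc^{-1}$ as $r\uparrow1$, and
\[\pa_t|_{t=0}\Tbf_{f+tv}F=-\Tbf_f\Hbf^0_wF-\mu\lim_{r\uparrow1}\Tbf_fF_r\qquad\text{in }\Hc.\]
\end{lem}
\begin{proof}
For $G\in\Pc$, formula \eqref{shift} gives
\[\la\Vbf(z)F,G\ra=|z|^{\beta Q}\int e^{\ii\beta(c+\kappa\arg z)}\,(\tau_{\ii\beta\Gamma_z}F\cdot\overline G)\big(\tphi-\ii\beta\log|1-\bar z\,\cdot\,|\big)\,\dd\tphi.\]
This extends continuously to $|z|=1$, where $\Gamma_z=0$ and we recover the inner integral of \eqref{defV}. For $r=e^{-t}$, Proposition \ref{prop:CG} at $\mu=0$ says that $e^{-t\Hbf^0}\Vbf(z)=r^2\Vbf(rz)e^{-t\Hbf^0}$. Letting $|z|\to1$, we find $F_r=e^{2t}e^{-t\Hbf^0}V_{\varrho_w}e^{t\Hbf^0}F$. The first claim follows from Lemma \ref{lem:V}.

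For the second claim, let $m_t$ be the Lebesgue measure on $\Ab_{f+tv}$. The curve $f(\Tb)$ moves with outward normal velocity $\Re(v\overline{zf'})/|f'|=-|f'|\varrho_w$. Hence $(m_t-m_0)/t$ converges weakly to the image under $f$ of $|f'|^2\varrho_w\,\dd\theta$. These measures have bounded total variation and live in a fixed compact subset of $\Db^\circ\setminus\{0\}$. Insert
\[m_t^{\otimes s}-m_0^{\otimes s}=\sum_{j=1}^sm_t^{\otimes(j-1)}\otimes(m_t-m_0)\otimes m_0^{\otimes(s-j)}\]
into the series for $\Ubf_{f+tv}-\Ubf_f$. By \eqref{Vbound} and dominated convergence, on each $\Pc_N$,
\[\pa_t|_{t=0}\Ubf_{f+tv}=-\mu\int_0^{2\pi}\varrho_w(\theta)\,|f'(e^{\ii\theta})|^2\,\Ubf_f(f(e^{\ii\theta}))\,\dd\theta.\]
By Proposition \ref{prop:CG} and the continuity of $\Ubf_f(y)$ in $y$, the right side sends $\Tbf_f^0F$ to $-\mu\lim_r\Tbf_fF_r$. It remains to apply the product rule to $\Tbf_f=\Ubf_f\Tbf_f^0$ and to use Lemma \ref{lem:free}.
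\end{proof}

\begin{prop}[\textbf{Feynman--Kac formula for dilations}]\label{prop:dil}
For $t>0$, we have $\Tbf_{e^{-t}}=e^{-t\Hbf}$.
\end{prop}
\begin{proof}
Both operators send $\Hc_\alpha$ into $\bigoplus_{s\ge0}\Hc_{\alpha+s\beta}$. For the first this is visible in \eqref{series}. For the second it is enough to check it for $(\Hbf+\lambda)^{-1}$ with $\lambda$ large, and the Neumann series of this resolvent in $\mu V_1$ converges by Lemma \ref{lem:V}.

Fix a charge $\alpha'$, let $\Pi$ be the projection onto $\Hc_{\alpha'}$, and put $Y(t)=\Pi(\Tbf_{e^{-t}}-e^{-t\Hbf})$. Then $Y$ vanishes on $\Hc_\alpha$ unless $\alpha=\alpha'-s\beta$ for an integer $s\ge0$. By induction on $s$, it suffices to show that $Y$ vanishes on $\Hc_\alpha$ whenever it vanishes on $\Hc_{\alpha+\beta}$.

Take $F\in\Pc\cap\Hc_\alpha$ with $\Hbf^0F=\lambda F$. Lemma \ref{lem:var} with $w=-z$, together with the boundedness of $e^{-t\Hbf}:\Hc^{-1}\to\Hc$, gives
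\[\pa_tY(t)F=-\lambda Y(t)F-\mu\lim_{r\uparrow1}Y(t)F_r=-\lambda Y(t)F,\]
because $F_r\in\Hc_{\alpha+\beta}$. By \eqref{series} and \eqref{Vbound}, $Y(t)F\to0$ as $t\to0$. Hence $Y(t)F=0$. Such $F$ span a dense subspace of $\Hc_\alpha$.
\end{proof}

\section{Continuity and differentiability}\label{sec:diff}

By \eqref{series}, the map $f\mapsto\Tbf_fF$ is continuous on each $\Sc_a$ when $F\in\Pc$. To go further we need a locally uniform bound, and the semigroup law provides one without any estimate.

\begin{lem}\label{lem:baire}
The norm of $\Tbf_f$ in $\Lc(\Hc)$ is locally bounded on $\Sc_a$.
\end{lem}
\begin{proof}
Given $f_0\in\Sc_a$, choose $b>1$ such that $b^3\le a$, $f_0$ is injective on $b^3\Db$, and $f_0(b\Db)\subset\Db^\circ$. The set
\[U=\{g\in\Sc_b:\ f_0(\Db)\subset g(\Db^\circ),\ g(b\Db)\subset f_0(b^3\Db^\circ)\}\]
is open in $\Bc_b$ and contains $f_0(b\,\cdot)$. The function $g\mapsto\|\Tbf_g\|$ is finite, and it is lower semicontinuous because $\Pc$ is dense. By Baire's theorem it is bounded near some $g_0\in U$. Let $h=g_0^{-1}\circ f_0\in\Sc$. If $f$ is close to $f_0$ in $\Bc_a$, then $g=f\circ f_0^{-1}\circ g_0$ is close to $g_0$ in $\Bc_b$, and $\Tbf_f=\Tbf_g\Tbf_h$.
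\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:baire}, $f\mapsto\Tbf_f$ is strongly continuous on $\Hc$. Fix $f_0\in\Sc_a$ and take $r<1$ close to $1$. For $f$ near $f_0$, the map $\hat f(z)=r^{-1}f(z/r)$ lies in $\Sc_{ra}$, and
\begin{equation}\label{sandwich}
\Tbf_f=\Tbf_r\Tbf_{\hat f}\Tbf_r.
\end{equation}
By Proposition \ref{prop:dil}, $\Tbf_r$ is bounded $\Hc^{-1}\to\Hc^1$, and hence compact $\Hc^{-1}\to\Hc$. Strong convergence of bounded operators is uniform on compact sets. So \eqref{sandwich} shows that $f\mapsto\Tbf_f$ is norm continuous into $\Lc(\Hc^{-1},\Hc^1)$.

The formula of Lemma \ref{lem:var} now reads $\pa_t|_{t=0}\Tbf_{f+tv}F=-\Tbf_f\Hbf_{v/f'}F$. For small $v\in\Bc_a$, integration gives
\[\Tbf_{f+v}-\Tbf_f=-\int_0^1\Tbf_{f+tv}\,\Hbf_{v/(f+tv)'}\,\dd t\]
on $\Pc$, and so on $\Hc^1$. By \eqref{Hbound} and Cauchy's estimates, $v\mapsto\Hbf_{v/f'}$ is a bounded real-linear map $\Bc_a\to\Lc(\Hc^1,\Hc^{-1})$ that depends continuously on $f$. Therefore $f\mapsto\Tbf_f$ is $C^1$ into $\Lc(\Hc^1)$, with the stated differential. Applying this to $\hat f$ in \eqref{sandwich} shows that it is $C^1$ into $\Lc(\Hc^{-1},\Hc^1)$.
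\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
The semigroup $e^{-t\Hbf_v}$ was constructed after \eqref{Hbound}. For $a$ close to $1$, the field $v$ points inwards on $a\Tb$. So for $r<1$, the path $s\mapsto rf_s$ is $C^1$ from $[0,t]$ to $\Sc_a$. Its derivative is $(rf_s)'v$, because $v\circ f_s=f_s'v$. By Theorem \ref{thm2}, for $F\in\Hc$ the function $s\mapsto\Tbf_{rf_s}e^{-(t-s)\Hbf_v}F$ has zero derivative on $[0,t)$. It is continuous on $[0,t]$, so $\Tbf_r\Tbf_{f_t}F=\Tbf_re^{-t\Hbf_v}F$. Let $r\uparrow1$ and use Proposition \ref{prop:dil}.
\end{proof}

\section{Variation of amplitudes and Ward identities}\label{sec:ward}

Write $w^r(z)=r^{-1}w(rz)$ for the pullback of a vector field $w$ by a dilation. Its coefficients are $r^nw_n$.

\begin{lem}\label{lem:comm}
If $w$ is holomorphic on $\{r\le|z|\le1\}$, then $\Hbf_w\Tbf_r=\Tbf_r\Hbf_{w^r}$ on $\Hc^1$.
\end{lem}
\begin{proof}
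If $w$ is Markovian with flow $h_t$, differentiate $e^{-t\Hbf_w}\Tbf_r=\Tbf_{h_t(r\,\cdot)}$ at $t=0^+$. A mode with $n\ge0$ is a difference of two Markovian fields, so it satisfies the identity. By \eqref{transpose} we have $\Tbf_r^\tp=\Tbf_r$, and transposition gives the modes with $n<0$. Sum over $n$ using \eqref{Hbound}.
\end{proof}

Consider the cylinder $\Cc_0=\{r\le|z|\le1/r\}$. Let $w$ be a holomorphic vector field on $\Cc_0$, with flow $h_t$. Let $\Cc_t$ be the annulus with outgoing boundary $z\mapsto z/r$ and incoming boundary $z\mapsto h_t(rz)$. Give the $\Cc_t$ any smooth family of admissible metrics that equals $g_\Ab$ at $t=0$.

\begin{lem}\label{lem:cyl}
In $\Lc(\Hc)$,
\[\pa_t|_{t=0}\Ac_{\Cc_t}=-\Ac_{\Cc_0}\Big(\Hbf_{w^r}-\frac{\cL}{12}\Re w_0\Big)=-\Big(\Hbf_{w^{1/r}}-\frac{\cL}{12}\Re w_0\Big)\Ac_{\Cc_0}.\]
\end{lem}
\begin{proof}
We first factor the flow. Let $\eta$ be a smooth cutoff function, equal to $1$ near $\Cc_0$ and supported in a thin neighborhood of it. For small complex $t$, the map $\Phi_t=\id+\eta\,(h_t-\id)$ is a diffeomorphism of the sphere, and its Beltrami coefficient is holomorphic in $t$. Let $h_t^+$ be the quasiconformal homeomorphism fixing $0,1,\infty$ whose Beltrami coefficient is zero on $\Db$ and equals that of $\Phi_t$ outside. Put $h_t^-=h_t^+\circ\Phi_t^{-1}$. Then $h_t^+$ is conformal on $\{|z|\le1/r\}$, $h_t^-$ is conformal on $\{|z|\ge r\}$, and
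\[h_t^-=h_t^+\circ h_{-t}\quad\text{near }\Cc_0.\]
By the Ahlfors--Bers theorem \cite{AB}, normalized solutions of the Beltrami equation depend holomorphically on a holomorphic parameter. So $h_t^+$ is holomorphic in $t$. So is $h_t^-$, by the last identity and Cauchy's formula. Their derivatives $w^\pm$ at $t=0$ satisfy $w=w^+-w^-$.

Now take $t$ real and let $\iota(z)=1/\bar z$. The maps $p_t(z)=h_t^+(rz)$ and $q_t(z)=\iota h_t^-\iota(rz)$ form smooth families in $\Sc$. Their derivatives at $t=0$ are $w^+(r\,\cdot)$ and $-(w^-)^*(r\,\cdot)$. The map $h_t^-$ carries $\Cc_t$, with its parametrizations, onto $\iota(\Ab_{q_t})\cup\Ab_{p_t}$.

Give $\Ab_{p_t}$ and $\Ab_{q_t}$ smooth families of admissible metrics that equal $g_\Ab$ at $t=0$. The curvatures and the logarithms of the conformal factors are all $O(t)$. So the Weyl anomaly in (A2) and the terms $\|\chi\|_\nabla^2$ in \eqref{W} are $O(t^2)$. Gluing, mirror symmetry and Theorem \ref{thm1}(2) give
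\[\Ac_{\Cc_t}=\mathrm{const}\cdot(1+O(t^2))\,|p_t'(0)q_t'(0)|^{-\cL/12}\;\Tbf_{q_t}^\tp\Tbf_{p_t}.\]
The derivative of $\log|p_t'(0)q_t'(0)|$ at $t=0$ is $-\Re w_0$. By Theorem \ref{thm2} and Lemma \ref{lem:comm}, the derivatives of $\Tbf_{p_t}$ and $\Tbf_{q_t}$ are $-\Hbf_{w^+}\Tbf_r$ and $\Hbf_{(w^-)^*}\Tbf_r$. Using \eqref{transpose} and Lemma \ref{lem:comm} again, we conclude from
\[\pa_t|_{t=0}\big(\Tbf_{q_t}^\tp\Tbf_{p_t}\big)=-\Tbf_r\Hbf_w\Tbf_r=-\Tbf_r^2\Hbf_{w^r}=-\Hbf_{w^{1/r}}\Tbf_r^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $h_t$ be the flow of $W$ on a slightly larger surface. For $r$ close to $1$, the boundary circles have disjoint collars without marked points, each isometric to $(\Cc_0,g_\Ab)$ compatibly with $\zeta_j$. Choose a smooth family of admissible metrics $g_t$ on $h_t(\Sigma)$, parametrized by the $h_t\circ\zeta_j$, such that $g_0=g$ and $g_t=g$ near the complement of the collars. Let $\Ac_t$ be the amplitude of this surface with the \emph{unmoved} vectors $\vbf$. We compute its derivative in two ways.

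An incoming collar has become a copy of $\Cc_t$. An outgoing collar is carried by $h_{-t}$ onto a copy of $\Cc_{-t}$. By (A3) and Lemma \ref{lem:cyl}, $\Ac_t$ is differentiable in norm at $t=0$, and
\begin{equation}\label{first}
\pa_t|_{t=0}\Ac_t=\sum_{j\ \rm outgoing}\Big(\Hbf^{(j)}_{\mathrm w_j}-\frac{\cL}{12}\Re w_{j0}\Big)\Ac-\sum_{j\ \rm incoming}\Ac\Big(\Hbf^{(j)}_{\mathrm w_j}-\frac{\cL}{12}\Re w_{j0}\Big).
\end{equation}

On the other hand, $h_t^*g_t=e^{\omega_t}g$, where $\omega_t$ vanishes near $\pa\Sigma$ and $\omega_0=0$. Outside the collars we have $\pa_t|_{t=0}\omega_t=\dv_gW$, and inside them $K_g=0$. Write $\Ac(\vbf)$ for the amplitude of $(\Sigma,g)$ as a function of the tangent vectors. By (A1) and (A2),
\[\Ac_t=\exp\Big(\frac{t\,\cL}{96\pi}\int_\Sigma2K_g\dv_gW\,\dd v_g-t\sum_j\Delta_j\dv_gW(z_j)+O(t^2)\Big)\,\Ac\big((h_{-t})_*\vbf\big).\]
Hence $t\mapsto\Ac((h_t)_*\vbf)$ is differentiable at $0$. Comparison with \eqref{first} gives the Ward identity, with this total derivative in place of $\sum_jW_\vbf^{(j)}\Ac$.

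It remains to split the total derivative. Cut out a small disk around each $z_j$. A conformal change of metric near the cuts makes the pieces admissible, and it multiplies $\Ac(\vbf)$ by a constant. By (A3), $\Ac(\vbf)$ is then a bounded multilinear function of the disk amplitudes. The differentiability just proved applies to each disk with its single marked point. So the partial derivatives $W^{(j)}_\vbf\Ac$ exist, and their sum is the total derivative.
\end{proof}

\end{document}
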